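# All pseudo-functors from spans to bisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Ambrogio and Huglo constructed a realization pseudo-functor $\mathcal R$ from spans of finite groupoids to bisets. We classify all pseudo-functors between these two bicategories, with no additivity or monoidality assumption, in terms of profinite crossed modules. It follows that each of the two properties established for $\mathcal R$ characterizes it. The realizations compatible with sums and products correspond to small profinite groups. Together they are faithful on spans, and each of them identifies biset functors with the modules over a global Green functor.

## 1. Known results and new results

Let $\mathsf{gpd}$ be the 2-category of finite groupoids. Let $\mathsf{Span}$ and $\mathsf{Biset}$ be the bicategories of spans and of finite bisets between finite groupoids, as in [DH]. Groups are regarded as one-object groupoids. Equivalence of pseudo-functors means pseudo-natural equivalence.

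### What was known

The main theorem of Dell'Ambrogio and Huglo [DH, Theorem 1.1] gives a pseudo-functor
$$\mathcal R:\mathsf{Span}\to\mathsf{Biset},\qquad (X\xleftarrow{b}S\xrightarrow{a}Y)\longmapsto\int^{s\in S}Y(as,-)\times X(-,bs).$$
It is the identity on objects, and every biset is isomorphic to the realization of a span.

Balmer and Dell'Ambrogio [BD2, §4] show that $\mathcal R$ restricts to a biequivalence between right-faithful spans and right-free bisets; see also Miller [M]. On arbitrary spans $\mathcal R$ loses information: it identifies the spans $1\leftarrow G\to1$ for all groups $G$. Its linearized kernel is generated by the deflativity relations of Ganter and Nakaoka; see [N] and [D, §6]. Reeh, Schlank and Stapleton [RSS] study particular endofunctors, built from free loop spaces, of the category of bisets that are free on one side.

These results concern particular functors. I know of no earlier classification or uniqueness theorem.

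### The classification

A profinite group is *small* if it has only finitely many continuous homomorphisms to each finite group. Let $\Gamma=\coprod_{i\in I}\Gamma_i$ be a finite, possibly empty, disjoint union of small profinite groups, and put $\Pi=\prod_i\Gamma_i$. An element $\pi\in\Pi$ defines an inner automorphism $c_\pi$ of $\Gamma$ and a natural transformation $\pi:\mathrm{id}\Rightarrow c_\pi$. An automorphism $a$ of $\Gamma$ acts on $\Pi$ by $({}^a\pi)_{a(i)}=a(\pi_i)$.

**Definition.** A *crossed datum* $\mathbb X=(\Gamma,E,\partial)$ consists of such a $\Gamma$, a group $E$ acting on $\Gamma$ by continuous automorphisms, and a homomorphism $\partial:\Pi\to E$, such that

- $\partial\pi$ acts as $c_\pi$, and $\partial({}^e\pi)=e\,\partial(\pi)\,e^{-1}$;
- $\partial$ has closed kernel and finite cokernel.

For $|I|=1$ this is a profinite crossed module with small source and finite cokernel. An isomorphism of crossed data is a topological isomorphism $\Gamma\cong\Gamma'$ together with an isomorphism $E\cong E'$, compatible with the actions and with $\partial$.

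For a finite groupoid $X$, define a finite groupoid $T_{\mathbb X}X$ as follows. Its objects are the continuous functors $\phi:\Gamma\to X$. A morphism $\phi\to\psi$ is a class $[e,\theta]$, with $e\in E$ and $\theta:\phi\Rightarrow\psi e$, under the relation
$$(e,(\theta_i)_i)\sim\big(e\,\partial\pi,\ (\theta_i\,\phi(\pi_i))_i\big)\qquad(\pi\in\Pi).\tag{1}$$
Composition is $[e',\theta']\circ[e,\theta]=[e'e,\ \theta'e\circ\theta]$. Postcomposition makes $T_{\mathbb X}$ a 2-functor.

**Theorem A.** *Let $\mathbb X_1,\dots,\mathbb X_r$ ($r\ge0$) be crossed data, and put $T=\coprod_jT_{\mathbb X_j}$. There is a pseudo-functor $\Phi_T:\mathsf{Span}\to\mathsf{Biset}$ with*
$$\Phi_T(X)=TX,\qquad \Phi_T(X\leftarrow S\to Y)=\mathcal R(TX\leftarrow TS\to TY).\tag{2}$$
*Every pseudo-functor $\mathsf{Span}\to\mathsf{Biset}$ is equivalent to one of these. Its equivalence class determines the $\mathbb X_j$ up to order and isomorphism.*

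Here are some examples.

| $(\Gamma,E,\partial)$ | Value on a group $G$ |
|---|---|
| $(1,1,\mathrm{id})$, which gives $\mathcal R$ | $G$ |
| $(\Gamma,\Gamma,\mathrm{id})$, with $\Gamma$ a group | $\coprod_{[\phi:\Gamma\to G]}C_G(\phi\Gamma)$ |
| $(\widehat{\mathbb Z},1,\text{trivial})$ | $\coprod_{[g]}C_G(g)/\langle g\rangle$ |
| all $\Gamma_i=1$, with $E$ finite | $G^I\rtimes E$ |

We write $\mathcal R_\Gamma$ for the pseudo-functor in the second row, where $T=\mathrm{Fun}(\Gamma,-)$.

**Theorem B.**

1. *For a pseudo-functor $\Phi:\mathsf{Span}\to\mathsf{Biset}$, the following are equivalent:*
   - (i) *$\Phi\simeq\mathcal R$;*
   - (ii) *$\Phi(\Sigma_n)\simeq\Sigma_n$ for infinitely many symmetric groups $\Sigma_n$;*
   - (iii) *$\Phi$ has a nonempty value, and every biset $\Phi X\to\Phi Y$ is isomorphic to the image of a span from $X$ to $Y$.*
2. *The functor $T$ of Theorem A preserves finite sums and finite products if and only if $\Phi_T\simeq\mathcal R_\Gamma$ for a small profinite group $\Gamma$.*
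3. *The assignment $\Psi\mapsto\Psi\mathcal R$ is a bijection from classes of pseudo-functors $\mathsf{Biset}\to\mathsf{Biset}$ to classes of finite sums of the wreath powers in the last row. Every self-biequivalence of $\mathsf{Biset}$ is equivalent to the identity.*

Let $k$ be a commutative ring. Let $\mathrm{Sp}_k$ and $\mathrm{Bis}_k$ be the $k$-linearized 1-truncations of $\mathsf{Span}$ and $\mathsf{Biset}$. They are rigid tensor categories [DH, §6]. Their $k$-linear representations are the *global Mackey functors* and the *biset functors*. Each $\mathcal R_\Gamma$ induces a tensor functor $F_\Gamma:\mathrm{Sp}_k\to\mathrm{Bis}_k$.

**Theorem C.**

1. *If $k$ has no additive torsion, the functors $F_\Gamma$, for $\Gamma$ finite, are jointly faithful. In particular, two parallel spans are isomorphic if and only if their images under every $\mathcal R_\Gamma$ are isomorphic.*
2. *For every $k$ and every small profinite group $\Gamma$, restriction along $F_\Gamma$ is a tensor equivalence from biset functors to modules over the global Green functor $A_\Gamma=\mathrm{Bis}_k(1,F_\Gamma-)$. Writing $B$ for the Burnside ring,*
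$$A_\Gamma(G)=\bigoplus_{[\phi:\Gamma\to G]}k\otimes B(C_G(\phi\Gamma)).$$

The case $\Gamma=1$ of C(2) is the theorem of Nakaoka reproved in [DH]. The general case needs the tensor-monadicity theorem of [DH] without its fullness hypothesis. At the end of [DH, §3] the authors ask whether fullness and rigidity are necessary. Proposition 7.1 answers both questions.

**Credit for methods.** The reduction in §2 follows Barr's extension of functors to relations [Ba] and Guitart's exact squares [Gu]. The tight elements of §4 are inspired by Joyal's generic elements [J] and Grothendieck's pro-representability arguments. The extension $E$ in §5 is in the spirit of Noohi's description of maps of 2-groups [No]. The proof of C(1) adapts Lovász's counting argument [L]. The main new work is in §§4–5.

## 2. Reduction to endofunctors of groupoids

Pullbacks and fibres of groupoids are iso-comma objects unless called strict. Thus $A\times_CB$ has objects $(a,b,\gamma:fa\to gb)$. We take $\mathsf{gpd}$ to be small. We allow the values of our endofunctors to be merely equivalent to finite groupoids.

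Call a functor *connected* if it is full and essentially surjective. Equivalently, all its fibres are nonempty and connected. A functor over a groupoid $B$ is connected, or an equivalence, if and only if it is so on the fibre over each object of $B$.

Call a pseudo-functor $T:\mathsf{gpd}\to\mathsf{gpd}$ *weakly cartesian* if all comparison functors
$$\kappa:T(A\times_CB)\to TA\times_{TC}TB$$
are connected. For $b\in T1$, let $T_bX$ be the fibre of $TX\to T1$ at $b$. Fibres commute with pullbacks, so
$$T\text{ is weakly cartesian}\iff\text{every }T_b\text{ is weakly cartesian}.\tag{3}$$

We use two published results.

**(P1)** ([BD1, Theorems 5.2.1 and 5.3.7], applied to all functors of finite groupoids as in [DH, Theorem 5.4].) For a bicategory $\mathcal B$, restriction along $\mathsf{gpd}^{op}\to\mathsf{Span}$ gives a bijection between equivalence classes of

- pseudo-functors $\mathsf{Span}\to\mathcal B$, and
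- pseudo-functors $\mathcal F:\mathsf{gpd}^{op}\to\mathcal B$ such that each $\mathcal Fu$ has a left adjoint $(\mathcal Fu)_!$ and the mate of every iso-comma square is invertible.

The extension of $\mathcal F$ sends a span $(b,a)$ to $(\mathcal Fa)_!\,\mathcal Fb$.

**(P2)** ([DH, §5].) For $u:X\to Y$, the bisets $\mathcal R_!u=Y(u-,-)$ and $\mathcal R^*u=Y(-,u-)$ form an adjunction $\mathcal R_!u\dashv\mathcal R^*u$. The unit is given by applying $u$, and the counit by composition. Moreover, $\mathcal R^*$ is a pseudo-functor $\mathsf{gpd}^{op}\to\mathsf{Biset}$.

**Lemma 2.1.** *Let $p:P\to A$, $q:P\to B$, $f:A\to C$, $g:B\to C$ and $\gamma:fp\Rightarrow gq$ form a square. Its mate $\mathcal R_!q\circ\mathcal R^*p\Rightarrow\mathcal R^*g\circ\mathcal R_!f$ is invertible if and only if $P\to A\times_CB$ is connected.*

*Proof.* By (P2), the mate at $(a,b)$ is
$$\int^{i\in P}B(qi,b)\times A(a,pi)\to C(fa,gb),\qquad[\tau,\sigma]\mapsto g(\tau)\gamma_if(\sigma).$$
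The source is $\pi_0$ of the fibre of $P\to A\times B$ at $(a,b)$. The target is equivalent to the fibre of $A\times_CB\to A\times B$. The map is the one induced on these fibres. ∎

**Proposition 2.2.** *Formula (2) gives a bijection between equivalence classes of weakly cartesian $T$ and equivalence classes of pseudo-functors $\mathsf{Span}\to\mathsf{Biset}$.*

*Proof.* Suppose that a biset $L:1\to Y$ has a right adjoint $V$. Then $\mathrm{Hom}_Y(L,-)\cong V\otimes_Y-$ preserves finite colimits of finite $Y$-sets. So $L$ is transitive and projective, hence representable.

If $U:X\to Y$ is a left adjoint, then so is $U(x,-)\cong U\circ\mathcal R_!x$ for each object $x:1\to X$. By Yoneda, $U\cong\mathcal R_!u$ for some functor $u$. Also by Yoneda, $\mathcal R^*$ is locally fully faithful. Thus $\mathcal R^*$ is a biequivalence from $\mathsf{gpd}^{op}$ onto the locally full sub-bicategory of right adjoints in $\mathsf{Biset}$. This sub-bicategory contains all equivalences.

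Consequently, the pseudo-functors $\mathsf{gpd}^{op}\to\mathsf{Biset}$ with values in right adjoints are equivalent to composites $\mathcal R^*T^{op}$, with $T$ unique up to equivalence. By Lemma 2.1, the mate condition in (P1) says exactly that $T$ is weakly cartesian. ∎

## 3. The examples, and passage to profinite groupoids

Write $Z(\Gamma)=\mathrm{Aut}(\mathrm{id}_\Gamma)=\prod_iZ(\Gamma_i)$. For a closed subgroup $K\le Z(\Gamma)$, let $T_{\Gamma,K}X$ have the continuous functors $\Gamma\to X$ as objects, and morphism sets $\mathrm{Nat}(\phi,\psi)/\phi K$. This is $T_{\mathbb X}X$ for the datum with $E=\Pi/K$.

**Lemma 3.1.** *For every crossed datum, $T_{\mathbb X}$ is a well-defined weakly cartesian 2-functor. Its value at $1$ is the group $E/\partial\Pi$, and its fibre is $T_{\Gamma,K}$ with $K=\ker\partial$.*

*Proof.* Before imposing (1), we have the action groupoid of $E$ on $\mathrm{Fun}(\Gamma,X)$. In it, $\nu_\phi(\pi)=(\partial\pi,\phi\pi)$ defines a homomorphism $\Pi\to\mathrm{Aut}(\phi)$. Naturality of $\theta$ and equivariance of $\partial$ give
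$$(e,\theta)\circ\nu_\phi(\pi)=\nu_\psi({}^e\pi)\circ(e,\theta).$$
So (1) is the quotient by a normal subgroupoid. The quotient is finite because the $\Gamma_i$ are small and $E/\partial\Pi$ is finite. A natural transformation $\alpha$ acts by $[1,\alpha\phi]$.

The functor $T_{\mathbb X}X\to T_{\mathbb X}1=E/\partial\Pi$ is an isofibration. A morphism over the identity has a representative $(1,\theta)$, unique modulo $\phi K$. So the strict fibre is $T_{\Gamma,K}X$, and by (3) it suffices to treat $T_{\Gamma,K}$.

An object of $T_{\Gamma,K}(A\times_CB)$ is a triple $(\phi,\psi,\gamma:f\phi\Rightarrow g\psi)$. Hence $\kappa$ is surjective on objects. A morphism between the images of two triples is a pair $([\alpha],[\beta])$ such that $\gamma'\circ f\alpha\circ f\phi k=g\beta\circ\gamma$ for some $k\in K$. It lifts to $(\alpha\circ\phi k,\beta)$. So $\kappa$ is full. ∎

A *tower* is a sequence $\cdots\to\Delta_2\to\Delta_1$ of finite groupoids whose transition functors are full and bijective on objects. Let $\mathsf{Pro}$ be the 2-category of topological groupoids that are limits of towers, with continuous functors and natural transformations. It contains $\mathsf{gpd}$. It also contains every $\Gamma$ as in §1, since a small profinite group has countably many open normal subgroups.

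Call a strict 2-functor $T$ from $\mathsf{Pro}$ to groupoids *continuous* if, for every tower, the functors $T\Delta_{n+1}\to T\Delta_n$ are isofibrations and $T(\lim\Delta_n)\to\lim T\Delta_n$ is an isomorphism. The fibres $T_b$ of a continuous $T$ are continuous. The next lemma lets us compute strictly.

**Lemma 3.2.**

1. *A strict 2-natural transformation of continuous 2-functors that is an equivalence at every finite groupoid is an equivalence at every object.*
2. *Every pseudo-functor from $\mathsf{gpd}$ to groupoids is equivalent to the restriction of a continuous 2-functor.*
3. *Continuous 2-functors with equivalent restrictions to $\mathsf{gpd}$ are linked by a zigzag of strict 2-natural objectwise equivalences.*
4. *The formula for $T_{\mathbb X}$ defines a continuous 2-functor on $\mathsf{Pro}$.*

*Proof.* (1) The limit of a sequence of isofibrations is a homotopy limit, so it preserves levelwise equivalences.

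(2) Let $h^\Delta$ be the restriction of $\mathrm{Fun}(\Delta,-)$ to $\mathsf{gpd}$. Let $\widehat T\Delta$ be the groupoid of pseudo-natural transformations $h^\Delta\to T$ and modifications. This is strictly 2-functorial in $\Delta$. By the bicategorical Yoneda lemma, its restriction to $\mathsf{gpd}$ is equivalent to $T$.

For a tower with limit $\Delta$, the 2-functor $h^\Delta$ is the increasing union of its full subfunctors $h^{\Delta_n}$. Hence $\widehat T\Delta=\lim\widehat T\Delta_n$. To lift an invertible modification from $h^{\Delta_n}$ to $h^{\Delta_{n+1}}$, extend its components by identities and transport the transformation along them. So the transitions are isofibrations.

(3) If $T$ is continuous, the Yoneda map $T\to\widehat T$ is strictly 2-natural, and it is an objectwise equivalence by (1). An equivalence of restrictions induces a strict 2-natural objectwise equivalence $\widehat T\to\widehat{T'}$ by postcomposition.

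(4) Objects clearly commute with the limit. A morphism set is the disjoint union of the sets $\mathrm{Nat}(\phi,\psi e)/\phi K$, for $e$ in a finite transversal of $E/\partial\Pi$. These commute with the limit because $K$ is compact. To lift $[e,\theta]$ along a transition, lift the components of $\theta$ arbitrarily and conjugate the given lift of $\phi$ by them. ∎

For a strict $T$ we write $f\cdot x=(Tf)(x)$ on objects, $f\cdot m=(Tf)(m)$ on morphisms, and $\theta\cdot x=(T\theta)_x$. For $x\in T\Delta$, put
$$K_x=\{k\in\mathrm{Aut}(\mathrm{id}_\Delta): k\cdot x=\mathrm{id}_x\}.$$
This subgroup is closed when $T$ is continuous.

## 4. The case $T1\simeq1$

In this section $T$ is continuous, its restriction to $\mathsf{gpd}$ is weakly cartesian, and $T1\simeq1$. In particular, $T(X\times Y)\to TX\times TY$ is connected. The letters $X,Y,Z$ denote finite groupoids.

**Lemma 4.1.** *On $\mathsf{gpd}$, $T$ preserves faithful functors and pullbacks along faithful functors.*

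*Proof.* For $f:A\to B$, the diagonal $\delta_f:A\to A\times_BA$ is always faithful. It is full if and only if $f$ is faithful. It is essentially surjective if and only if $f$ is full. We have $\delta_{Tf}=\kappa\circ T\delta_f$.

If $f$ is fully faithful, then $\delta_f$ is an equivalence. So $\delta_{Tf}$ is connected, and $Tf$ is fully faithful.

If $f$ is only faithful, then $\delta_f$ is fully faithful, and so is $T\delta_f$ by the previous case. So $\delta_{Tf}$ is full, and $Tf$ is faithful.

Finally, if $A\to C$ is faithful, so is $T(A\times_CB)\to TB$. Then $\kappa$ is faithful and connected, hence an equivalence. ∎

For a finite $X$-set $S$, let $X_S\to X$ be its action groupoid. For $x\in TX$, define
$$F_x(S)=\pi_0\big(\text{fibre of }T(X_S)\to TX\text{ at }x\big).$$
By Lemma 4.1 this fibre is equivalent to a finite set. The construction $S\mapsto X_S$ takes pullbacks to pullbacks along faithful functors, and $F_x(*)$ is a point. Hence $F_x$ preserves finite limits. For $h:X\to Z$, Lemma 4.1 also gives a bijection
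$$F_x(h^*S)\cong F_{h\cdot x}(S),\tag{4}$$
natural in the $Z$-set $S$.

**Lemma 4.2.** *A functor $F$ from finite $X$-sets to finite sets that preserves finite limits is representable.*

*Proof.* Call a pair $(S,s\in FS)$ *minimal* if $s$ does not come from a proper sub-$X$-set. Every pair contains a minimal one. For a minimal pair, the evaluation map $\mathrm{Hom}(S,S')\to FS'$ is injective, because $F$ preserves equalizers.

Let $C$ be the $X$-set coinduced from a two-point set at each object. Maps $S\to C$ correspond to arbitrary subsets of the total set of $S$. So $2^{|S|}\le|FC|$ for every minimal pair, and we may choose a minimal $(S,s)$ with $|S|$ as large as possible.

Given $(S',s')$, choose a minimal pair $(S'',s'')$ inside $(S\times S',(s,s'))$. The projection $S''\to S$ is onto by minimality of $(S,s)$. It is then bijective by maximality of $|S|$. This gives a map $S\to S'$ taking $s$ to $s'$. So evaluation is also surjective. ∎

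Call $x\in TX$ *tight* if $F_x$ is represented by the terminal $X$-set. Tightness is invariant under isomorphisms of $x$ and equivalences of $X$. By (4), a tight $x$ has the following property.

> $(\ast)$ For $h:X\to Z$ and a finite $Z$-set $S$, every element of $F_{h\cdot x}(S)$ is the class of $(d\cdot x,\mathrm{id})$ for a strict lift $d:X\to Z_S$ of $h$.

**Lemma 4.3.**

1. *Every $y\in TY$ is isomorphic to $u\cdot x$ for some $u:X\to Y$ and some tight $x\in TX$.*
2. *If $p:X'\to X$ and both $x'$ and $p\cdot x'$ are tight, then $p$ is connected.*
3. *If $x\in TX$ is tight and $f,g:X\to Y$, then every morphism $f\cdot x\to g\cdot x$ equals $\theta\cdot x$ for some $\theta:f\Rightarrow g$.*
4. *If $x$ is tight and $\theta:f\Rightarrow f$, then $\theta\cdot x=\mathrm{id}$ if and only if $\theta\in fK_x$.*

*Proof.* (1) Let $S$ represent $F_y$, with universal element $[x,\zeta]$, and put $X=Y_S$. An $X$-set is the same as a $Y$-set $S'$ over $S$. The value of $F_x$ on it is the fibre of $F_y(S')\to F_y(S)$ over the universal element. That fibre is the set of sections of $S'\to S$. So $x$ is tight.

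(2) By (4), $\mathrm{Hom}_X(*,S)\cong\mathrm{Hom}_{X'}(*,p^*S)$ naturally in $S$. So the left Kan extension of $*$ along $p$ is $*$. Its values are the sets of components of the fibres of $p$.

For (3) and (4), let $P=X\times_YX$ be the pullback of $f$ and $g$, with projections $p_1,p_2$ and 2-cell $\lambda:fp_1\Rightarrow gp_2$. It is the action groupoid of the $(X\times X)$-set $S=Y(f-,g-)$. The strict lifts of the diagonal $\delta:X\to X\times X$ are the functors $d_\theta=(\mathrm{id},\mathrm{id},\theta)$, for $\theta:f\Rightarrow g$. They satisfy
$$\kappa(d_\theta\cdot x)=(x,x,\theta\cdot x).$$

(3) Let $\gamma:f\cdot x\to g\cdot x$. Since $\kappa$ is essentially surjective, there are $z\in TP$ and an isomorphism $(\zeta_1,\zeta_2):\kappa z\to(x,x,\gamma)$. Since $T(X\times X)\to TX\times TX$ is full, the pair $(\zeta_1,\zeta_2)$ lifts to a morphism $\zeta:(p_1,p_2)\cdot z\to\delta\cdot x$.

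Apply $(\ast)$ to $[z,\zeta]\in F_{\delta\cdot x}(S)$. We obtain $\theta$ and $\xi:d_\theta\cdot x\to z$ with $\zeta\circ((p_1,p_2)\cdot\xi)=\mathrm{id}$. Then $(\zeta_1,\zeta_2)\circ\kappa\xi=(\mathrm{id},\mathrm{id})$ is a morphism $(x,x,\theta\cdot x)\to(x,x,\gamma)$. This says that $\theta\cdot x=\gamma$.

(4) If $\theta=fk$ with $k\in K_x$, then $\theta\cdot x=f\cdot(k\cdot x)=\mathrm{id}$.

Conversely, take $g=f$ and suppose that $\theta\cdot x=\mathrm{id}$. Then $\kappa(d_{\mathrm{id}}\cdot x)=\kappa(d_\theta\cdot x)$. Since $\kappa$ is full, the identity of this object lifts to a morphism $d_{\mathrm{id}}\cdot x\to d_\theta\cdot x$. By (3), the lift equals $\sigma\cdot x$ for some $\sigma:d_{\mathrm{id}}\Rightarrow d_\theta$.

Such a $\sigma$ is a pair $k_1,k_2\in\mathrm{Aut}(\mathrm{id}_X)$ with $\theta\circ fk_1=fk_2$. Since $\kappa(\sigma\cdot x)$ is the identity, both $k_i$ lie in $K_x$. Hence $\theta=f(k_2k_1^{-1})\in fK_x$. ∎

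**Proposition 4.4.** *There are a finite disjoint union $\Gamma$ of small profinite groups and an object $x\in T\Gamma$ such that $\phi\mapsto\phi\cdot x$ is an equivalence $T_{\Gamma,K_x}Y\to TY$ for every $Y$.*

*Proof.* Up to isomorphism there are countably many pairs $(Y,y\in TY)$. List them as $(Y_n,y_n)$. By Lemma 4.3(1), choose a tight $x_1\in TX_1$ that maps to $y_1$ up to isomorphism.

Given $x_n\in TX_n$, choose $w\in T(X_n\times Y_{n+1})$ whose projections are isomorphic to $x_n$ and $y_{n+1}$. Then choose a tight $x_{n+1}\in TX_{n+1}$ that maps to $w$ up to isomorphism. Take all the $X_n$ skeletal.

By Lemma 4.3(2), the resulting functors $q_n:X_{n+1}\to X_n$ are connected. So they form a tower. Since $Tq_n$ is an isofibration, we may arrange at each step that $q_n\cdot x_{n+1}=x_n$. Put $\Gamma=\lim X_n$ and $x=(x_n)\in T\Gamma$.

The groupoid $\mathrm{Fun}(\Gamma,Y)$ is the union of its full subgroupoids $\mathrm{Fun}(X_n,Y)$. The evaluation functor $\mathrm{Fun}(\Gamma,Y)\to TY$ is essentially surjective by construction. It is full by Lemma 4.3(3). Hence $\pi_0\mathrm{Fun}(\Gamma,G)\cong\pi_0TG$ is finite for every finite group $G$. So the vertex groups of $\Gamma$ are small.

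If $k\in K_{x_n}$, then $(kq_n)\cdot x_{n+1}=\mathrm{id}$. By Lemma 4.3(4), $kq_n=q_nk'$ for some $k'\in K_{x_{n+1}}$. So the maps $K_{x_{n+1}}\to K_{x_n}$ are onto, and $K_x=\lim K_{x_n}$ surjects onto each $K_{x_n}$. Applying Lemma 4.3(4) again, the kernel of $\mathrm{Aut}(\phi)\to\mathrm{Aut}(\phi\cdot x)$ is exactly $\phi K_x$. ∎

## 5. Proof of Theorem A

The existence of $\Phi_T$ follows from Lemma 3.1, (3) and Proposition 2.2.

Any weakly cartesian $T$ is the disjoint union of the preimages of the components of $T1$. These summands are weakly cartesian by (3), and equivalences respect the decomposition. By Proposition 2.2 and Lemma 3.2(2), it remains to prove the following.

> If $T$ is continuous and weakly cartesian, and $T1$ is nonempty and connected, then $T\simeq T_{\mathbb X}$ for a crossed datum $\mathbb X$ that is unique up to isomorphism.

**Step 1: universal elements.** Write $t$ for any functor to $1$. Let $\Gamma$ be a finite disjoint union of small profinite groups. Call $x\in T\Gamma$ *universal* if
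$$\mathrm{ev}_x:T_{\Gamma,K_x}\to T_{t\cdot x},\qquad\phi\mapsto(\phi\cdot x,\mathrm{id}),$$
is an equivalence at every finite groupoid. By Lemma 3.2(1), it is then an equivalence on all of $\mathsf{Pro}$.

Universal elements exist. Indeed, Proposition 4.4 applied to a fibre $T_b$ gives an object $(x,\beta)\in T_b\Gamma$, and $\beta$ identifies $T_b$ with $T_{t\cdot x}$.

Consider the category of pairs $(\Delta,y\in T\Delta)$. A morphism $(\Delta,y)\to(\Delta',y')$ is a pair $(a,m)$ with $a:\Delta\to\Delta'$ and $m:a\cdot y\to y'$. Composition is
$$(a',m')(a,m)=(a'a,\ m'\circ(a'\cdot m)).$$

**Claim.** *If $x\in T\Gamma$ and $x'\in T\Gamma'$ are universal, then every $w:t\cdot x\to t\cdot x'$ equals $t\cdot m$ for some isomorphism $(a,m):(\Gamma,x)\to(\Gamma',x')$.*

Essential surjectivity of $\mathrm{ev}_x$ at $\Gamma'$ gives a morphism $(a,m)$ over $w$. Likewise there is a morphism $(a',m')$ over $w^{-1}$. Their composite lies over the identity, so fullness of $\mathrm{ev}_x$ at $\Gamma$ gives a natural isomorphism $a'a\cong\mathrm{id}$. Since $\Gamma$ is skeletal, $a'a$ is an inner automorphism. The same holds for $aa'$. So $a$ is an isomorphism, which proves the Claim.

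**Step 2: the crossed datum.** Let $x$ be universal. Put $E_x=\mathrm{Aut}(\Gamma,x)$, acting on $\Gamma$ through the first coordinate, and define
$$\partial\pi=\big(c_\pi,(\pi\cdot x)^{-1}\big).$$
This is a homomorphism, because the natural transformation $(c_{\pi'}\pi)\circ\pi'$ has components $\pi'_i\pi_i$. Its kernel is $K_x$.

For any isomorphism $(a,m):(\Gamma,x)\to(\Gamma',x')$ we have
$$(a,m)\,\partial(\pi)=\partial({}^a\pi)\,(a,m).\tag{5}$$
Indeed, $({}^a\pi)a=a\pi$ as natural transformations. So naturality of $T({}^a\pi)$ at $m$ reads
$$(c_{{}^a\pi}\cdot m)\circ(a\pi\cdot x)=({}^a\pi\cdot x')\circ m,$$
which rearranges to (5).

The homomorphism $E_x\to\mathrm{Aut}(t\cdot x)$, $(a,m)\mapsto t\cdot m$, is onto by the Claim, and it kills $\partial\Pi$. If $t\cdot m=\mathrm{id}$, then fullness of $\mathrm{ev}_x$ gives $m^{-1}=\pi\cdot x$ for some $\pi:\mathrm{id}\Rightarrow a$. In that case $(a,m)=\partial\pi$. Therefore
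$$E_x/\partial\Pi\cong\mathrm{Aut}(t\cdot x),\tag{6}$$
which is finite. So $\mathbb X(x)=(\Gamma,E_x,\partial)$ is a crossed datum.

**Step 3: reconstruction.** Define $T_{\mathbb X(x)}\to T$ by $\phi\mapsto\phi\cdot x$ on objects, and on morphisms by
$$\big([(a,m),\theta]:\phi\to\psi\big)\longmapsto(\psi\cdot m)\circ(\theta\cdot x).$$
This respects composition. Indeed, for $\theta':\psi\Rightarrow\chi a'$, naturality of $T\theta'$ at $m$ gives
$$(\chi a'\cdot m)\circ(\theta'a\cdot x)=(\theta'\cdot x)\circ(\psi\cdot m).$$
It sends $(\partial\pi,\phi\pi)$ to the identity, so it respects (1). It is strictly 2-natural.

At the groupoid $1$ it is an equivalence, by (6) and the connectedness of $T1$. On fibres it is $\mathrm{ev}_x$, by Lemma 3.1. Hence it is an equivalence at every object.

**Step 4: uniqueness.** Since $T1$ is connected, the Claim and (5) show that the isomorphism class of $\mathbb X(x)$ does not depend on the universal element $x$. A strict 2-natural objectwise equivalence preserves universal elements and their data. By Lemma 3.2(3), the class of $\mathbb X(x)$ therefore depends only on the equivalence class of $T|_{\mathsf{gpd}}$.

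It remains to compute this invariant for $T=T_{\mathbb X}$. The object $x=\mathrm{id}_\Gamma\in T_{\mathbb X}\Gamma$ has $K_x=\ker\partial$, and it is universal by Lemma 3.1. An element of $E_x$ is a pair $(a,[e,\theta])$, with $a\in\mathrm{Aut}(\Gamma)$ and $\theta:a\Rightarrow e$.

Since $a$ is an automorphism of a skeletal groupoid, (1) shows that $[e,\theta]$ has exactly one representative whose components $\theta_i$ are identities. For that representative, $e$ acts as $a$. So $e\mapsto(e,[e,\mathrm{id}])$ is an isomorphism $E\to E_x$ compatible with the actions. It is compatible with $\partial$ because
$$[\partial\pi,\mathrm{id}]\circ[1,\pi]=[\partial\pi,\pi]=\mathrm{id}.$$
Thus $\mathbb X(x)\cong\mathbb X$. ∎

## 6. Proof of Theorem B

Write $\Phi\simeq\Phi_T$ as in Theorem A. Let $G$ be a group. In $T_{\mathbb X}G$, the trivial functor $\Gamma\to G$ is isomorphic to no other object. A nontrivial profinite group maps nontrivially to $\Sigma_n$ for all large $n$. Hence:

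> $(\dagger)$ If $T_{\mathbb X}\Sigma_n$ is connected for infinitely many $n$, then all $\Gamma_i$ are trivial.

**Part (1).** Condition (i) implies (ii) and (iii) by [DH, Theorem 1.1].

Assume (ii). Each $T_{\mathbb X_j}\Sigma_n$ is nonempty, so $r=1$. By $(\dagger)$, $T\Sigma_n=\Sigma_n^I\rtimes E$. Thus $(n!)^{|I|}|E|=n!$ for infinitely many $n$. This forces $|I|=1$ and $E=1$, so $\Phi\simeq\mathcal R$.

Assume (iii). Then $W=T1$ is nonempty. The image of a span $1\leftarrow S\to1$ is $\mathcal R_!(Tt)\circ\mathcal R^*(Tt)$, which maps to $W(-,-)$ by the counit. So the one-point biset admits a map to $W(-,-)$. This forces $W\simeq1$, and hence $T=T_{\Gamma,K}$.

The image of a span $1\leftarrow S\to X$ is a $TX$-set whose support is the essential image of $TS\to TX$. If $\Gamma=\emptyset$, this support is never empty, contrary to (iii). If $\Gamma\ne\emptyset$, a nonempty support forces $S\ne\emptyset$, and then the support contains a constant functor.

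By (iii), each single component of $TX$ occurs as a support. So every continuous functor $\Gamma\to X$ is isomorphic to a constant one. Taking for $X$ the finite quotients of $\Gamma$ gives $\Gamma=1$, and so $\Phi\simeq\mathcal R$.

**Part (2).** For a group $\Gamma$, the functor $\mathrm{Fun}(\Gamma,-)$ preserves finite sums and products.

Conversely, suppose that $T$ does. Then $T1\simeq1$, so $T=T_{\Gamma,K}$. The groupoid $T(1\sqcup1)$ has $2^{|I|}$ components, so $|I|=1$.

Let $q:\Gamma\to G$ be a finite quotient and let $k\in K$. The automorphism $(q(k),1)$ of $(q,q)\in T(G\times G)$ becomes trivial in $TG\times TG$. So it equals $(q(k'),q(k'))$ for some $k'\in K$, and $q(k)=1$. Since $q$ is arbitrary, $K=1$.

**Part (3).** On Hom categories, $\mathcal R$ takes $S\to X\times Y$ to its fibrewise $\pi_0$. It is thus a reflection: it is left adjoint to the fully faithful action-groupoid construction. The units of this adjunction are 2-cells whose middle functor is connected, and $\mathcal R$ inverts all 2-cells of that kind.

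A finite product of reflections is a reflection. Precomposition with a reflection is fully faithful on functor categories, and its essential image consists of the functors that invert the units. The coherence data of pseudo-functors and pseudo-natural equivalences are natural isomorphisms between functors on finite products of Hom categories. Since $\mathcal R$ is the identity on objects, these data and their axioms descend uniquely along $\mathcal R$.

Hence $\Psi\mapsto\Psi\mathcal R$ is injective on equivalence classes. Its image consists of those $\Phi_T$ that invert every 2-cell with connected middle functor $f$.

Up to invertible 2-cells, such a 2-cell is a whiskering of the counit of the adjunction $f_!\dashv f^*$ in $\mathsf{Span}$. This counit itself has middle functor $f$. Its image under $\Phi_T$ is the counit of $\mathcal R_!(Tf)\dashv\mathcal R^*(Tf)$. By Lemma 2.1, applied to a cospan of identities, that counit is invertible exactly when $Tf$ is connected.

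So $\Phi_T$ descends if and only if $T$ preserves connected functors. Applying this to $\Sigma_n\to1$ and using $(\dagger)$ shows that all the $\Gamma_i$ must be trivial. Conversely, if they are trivial, then $T_{\mathbb X}X$ is the action groupoid of $E$ on $X^I$. This construction preserves connected functors.

Finally, if $\Psi$ is a biequivalence, then $\Psi\mathcal R$ satisfies (iii). So $\Psi\mathcal R\simeq\mathcal R$, and $\Psi\simeq\mathrm{Id}$. ∎

## 7. Proof of Theorem C

For a small profinite group $\Gamma$, the functor $\mathrm{Fun}(\Gamma,-)$ preserves finite sums, products and pullbacks. It therefore induces a $k$-linear tensor endofunctor of $\mathrm{Sp}_k$. The functor $F_\Gamma$ is its composite with the tensor functor induced by $\mathcal R$ [DH, §6].

### Part (1)

The module $\mathrm{Sp}_k(X,Y)$ is free on the equivalence classes over $Z=X\times Y$ of functors $u:S\to Z$, with $S$ a finite group. For a finite group $\Gamma$ and $\phi:\Gamma\to Z$, let $h_u(\phi)$ be the cardinality of the biset $\mathcal R_\Gamma(u)$ at $\phi$. Since $k$ embeds in $k\otimes\mathbb Q$, it suffices to show that the functions $h_u$ are linearly independent over $\mathbb Q$.

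The number $h_u(\phi)$ counts the $S$-orbits of pairs $(\psi:\Gamma\to S,\ \gamma:u\psi\Rightarrow\phi)$. The stabilizer of such a pair is $C_{\ker u}(\psi\Gamma)$. Let $e_u(\phi)$ be the number of pairs with $\psi$ surjective; it depends only on the class of $u$. Sorting the pairs by $H=\psi\Gamma$ gives
$$h_u=\sum_{H\le S}\frac{|C_{\ker u}(H)|}{|S|}\;e_{u|_H}.\tag{7}$$

We have $e_u(u)>0$. If $|\Gamma|\le|S|$ and $\phi$ is not equivalent to $u$, then $e_u(\phi)=0$. Evaluating a linear relation at a term of smallest order shows that the $e_u$ are independent. The system (7) is triangular with respect to $|S|$, with nonzero diagonal. So the $h_u$ are independent.

The statement about spans follows by taking $k=\mathbb Z$, since isomorphism classes of spans form a free commutative monoid. ∎

### Part (2)

Let $F:\mathcal C\to\mathcal D$ be a $k$-linear tensor functor between essentially small $k$-linear symmetric monoidal categories. Give the categories $\operatorname{Rep}\mathcal C$ and $\operatorname{Rep}\mathcal D$ of $k$-linear functors to $k$-modules the Day convolution. Restriction $F^*$ has a monoidal left adjoint $F_!$. Hence $A=F^*\mathbb 1$ is a commutative monoid, and $F^*$ lifts to a lax monoidal functor
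$$\widetilde F:\operatorname{Rep}\mathcal D\to A\text{-Mod}.$$
By [DH, Theorem 1.4], $\widetilde F$ is a tensor equivalence if $\mathcal C$ and $\mathcal D$ are rigid and $F$ is full and essentially surjective.

Write $\mathcal C^\natural$ for the completion of $\mathcal C$ under finite sums and summands. Call $F$ *dominant* if every object of $\mathcal D$ is a summand, in $\mathcal D^\natural$, of a finite sum of objects $Fc$.

**Proposition 7.1.** *The following are equivalent.*

- (a) *Every object of $\mathcal C$ is dualizable in $\mathcal C^\natural$.*
- (b) *$\widetilde F$ is a tensor equivalence for every dominant $F$ with source $\mathcal C$.*
- (c) *$\widetilde F$ is an equivalence for every identity-on-objects $F$ with source $\mathcal C$.*

So fullness can be dropped, while rigidity of $\mathcal C^\natural$ cannot. The implication (a)⇒(b) is a standard Barr–Beck argument, for which I claim no novelty; compare [S, §2]. A related characterization of rigidity is in [BJS, §4].

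*Proof.* (a)⇒(b). The projection map $F^*N\otimes M\to F^*(N\otimes F_!M)$ is invertible whenever $M$ is dualizable [FHM, §3]. By (a), this includes all representable $M$. Both sides preserve colimits in $M$, so the map is always invertible. In particular, the monad $F^*F_!$ is $A\otimes-$.

The functor $F^*$ preserves colimits, and it is conservative by dominance. By Beck's theorem, $\widetilde F$ is an equivalence. It preserves the unit. When $N'=F_!M$, the structure map $\widetilde FN\otimes_A\widetilde FN'\to\widetilde F(N\otimes N')$ is the projection map. Such objects generate $\operatorname{Rep}\mathcal D$ under colimits, so the structure map is always invertible.

(b)⇒(c) is immediate.

(c)⇒(a). Fix $c\in\mathcal C$, and consider the square-zero commutative algebra $\mathbb 1\oplus c$ in $\mathcal C^\natural$. Let $\mathcal D$ be the tensor category of its free modules on objects of $\mathcal C$. Thus $\mathcal D$ has the objects of $\mathcal C$, and
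$$\mathcal D(x,y)=\mathcal C(x,y)\oplus\mathcal C(x,y\otimes c).$$
Let $F$ be the inclusion of the first summand. By (c), the projection map $M\otimes A\to F^*F_!M$ is invertible. Take $M=\mathcal C(c,-)$ and evaluate at $\mathbb 1$. On second summands we obtain a surjection
$$\int^{v}\mathcal C(c\otimes v,\mathbb 1)\otimes_k\mathcal C(\mathbb 1,v\otimes c)\to\mathcal C(c,c),\qquad[\varepsilon,\eta]\mapsto(\varepsilon\otimes c)(c\otimes\eta).$$

Write $\mathrm{id}_c$ as a finite sum of such composites, and take the direct sum of the objects involved. This gives $v\in\mathcal C^\natural$ and maps $\varepsilon,\eta$ with $(\varepsilon\otimes c)(c\otimes\eta)=\mathrm{id}_c$.

Put $e=(v\otimes\varepsilon)(\eta\otimes v)$. The identity just obtained gives $(e\otimes c)\eta=\eta$ and $\varepsilon(c\otimes e)=\varepsilon$, and hence $e^2=e$. Both triangle identities hold on the image of $e$, which is therefore a dual of $c$. ∎

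To prove C(2), note that the inclusion of constant functors $X\to\mathrm{Fun}(\Gamma,X)$ is fully faithful. So $X$ is equivalent to a union of components of $F_\Gamma X$, and is a direct summand of it in $\mathrm{Bis}_k$. Thus $F_\Gamma$ is dominant. Since $\mathrm{Sp}_k$ is rigid, Proposition 7.1 applies. ∎

Fullness does fail in this family. Take $k\ne0$ and $\Gamma=\widehat{\mathbb Z}$. The image of any span $1\leftarrow S\to C_3$ has the same cardinality at the objects $g$ and $g^{-1}$ of $\mathrm{Fun}(\widehat{\mathbb Z},C_3)$, as one sees by precomposing with inversion. For $g\neq1$ these objects are not isomorphic, so $F_{\widehat{\mathbb Z}}$ is not full.
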